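# Holomorphic modular products of given weight, and modular sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A modular product is a modular form $q^s\prod(1-q^n)^{a(n)}$ whose exponents are even, periodic and integral. We prove that the holomorphic modular products of any given weight arise, by specializing and multiplying, from finitely many theta quotients in several variables. No bound on the level or on the number of factors is assumed. This extends Mersmann's finiteness theorem for eta quotients to the whole group of modular units studied by Eholzer and Skoruppa. We use it to describe the members of their modular sets, and we determine the maximal modular sets of each level under any even bound $\geq 4$ for the effective central charge. We also show that the effective central charges of modular sets form a well-ordered set, and that the product sides of Rogers-Ramanujan identities of given rank come from finitely many families.

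## 1 Introduction

For odd $l$ and $0<r<l/2$, Jacobi's triple product identity gives

$$\prod_{n\not\equiv 0,\pm r \bmod l}(1-q^n)^{-1}=\prod_{n\geq 1}(1-q^n)^{-1}\sum_{n\in\mathbb Z}(-1)^nq^{ln(n-1)/2+rn}.$$

For $l=5$ these are the Rogers-Ramanujan products, and in general they are the products of Andrews and Gordon. Multiplied by the Dedekind $\eta$-function and a power of $q$, they become holomorphic modular forms of weight $\frac12$. Their levels are unbounded, yet all of them are values of one function of two variables. The quintuple product, Ramanujan's ${}_1\psi_1$ sum and the Macdonald identities give further series of this kind. This suggests a question: *Do all holomorphic modular forms of a given weight which are infinite products come from finitely many products in several variables?*

The question underlies two classification problems. Eholzer and Skoruppa observed that conformal characters are often infinite products [E-S2]. In [E-S1] they introduced *modular sets*, the finite sets of such products which span $\mathrm{SL}(2,\mathbb Z)$-invariant spaces, and asked for their classification. They proved a finiteness theorem for products with a bounded number of factors. That number, however, is unbounded already in the Andrews-Gordon series. What stays bounded there is the effective central charge, and bounding it amounts to fixing a weight.

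The second problem is Nahm's, on identities of Rogers-Ramanujan type with an $r$-fold sum on one side. Rank two has recently been classified [HB]. In every rank, the product side of such an identity yields a holomorphic form of weight $r/2$.

For quotients of functions $\eta(lz)$ the question was answered by Mersmann [M], see also [Bh]. Up to rescaling $z$ and taking products, there are only finitely many holomorphic eta quotients of each weight. For general products there are continuous parameters, as the triple product shows. Families with such parameters were studied by Gritsenko, Skoruppa and Zagier [G-S-Z] in the setting of Jacobi forms, where they related holomorphy to problems of Fourier analysis.

This article answers the question affirmatively for all modular products, and draws the consequences for modular sets.

## 2 Statement of results

We write $\Gamma=\mathrm{SL}(2,\mathbb Z)$, $e(y)=\exp(2\pi iy)$ and $q=e(z)$ with $z$ in the upper half plane $\mathbb H$. The function $\mathbb B_2$ has period 1 and equals $y^2-y+\frac16$ on $[0,1]$. For integers $l\geq1$ and $r$ set

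$$\langle r\rangle_l=q^{l\mathbb B_2(r/l)/2}\prod_{\substack{n\equiv r\bmod l\\ n>0}}(1-q^n)\prod_{\substack{n\equiv -r\bmod l\\ n>0}}(1-q^n).$$

Then $\langle0\rangle_l=\eta(lz)^2$. If $l\nmid r$, then $[r]_l=\langle r\rangle_l^{-1}$ is a modular unit, *i.e.* a modular function on a congruence subgroup without zeros or poles in $\mathbb H$. Let $E$ be the group and $E_*$ the semi-group generated by the $[r]_l$. By [E-S1, Theorem 1], $\mathbb Q^*\cdot E$ consists of all modular units with an expansion in $q^s\mathbb Q[\![q]\!]$ for some $s$.

For an even function $a:\mathbb Z\to\mathbb Z$ with period $l$ we call

$$P_a=\prod_{r\bmod l}\langle r\rangle_l^{a(r)/2}=q^s\prod_{n\geq1}(1-q^n)^{a(n)}$$

a **modular product** of weight $k=a(0)/2$. The modular products of weight $k$ are exactly the functions $\eta^{2k}f$ with $f\in E$. We normalize the order at a cusp $x$ as in [E-S1], so that $\eta$ has order $\frac1{24}$ at every cusp. We call $P_a$ **holomorphic** if all its orders are non-negative.

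A **pattern** is a pair $(\gamma,H)$, where $\gamma\in(\frac12\mathbb Z)^s$ and $H$ is a closed subgroup of $(\mathbb R/\mathbb Z)^s$, subject to two conditions:

- if $\gamma_j\notin\mathbb Z$, then $2y_j=0$ for all $y\in H$;
- the function $\beta_\gamma(y)=\sum_j\gamma_j\mathbb B_2(y_j)$ is non-negative on $H$.

A **specialization** of the pattern, of modulus $l$, is a modular product

$$\prod_{j=1}^s\langle r_j\rangle_l^{\gamma_j},\qquad r_j\in\mathbb Z,\quad (r_1/l,\dots,r_s/l)\in H .$$

Thus a pattern encodes a theta quotient in $\dim H$ elliptic variables, and its specializations are values at torsion points. Table 1 shows the classical examples.

Table 1: Some patterns. In the last row $\alpha$ runs through the positive roots of a root system of rank $\rho$.

| Identity | $\gamma$ | Elements of $H$ | Generic weight |
|---|---|---|---|
| Triple product | $(\frac12,1)$ | $(0,x)$ | $\frac12$ |
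| Quintuple product | $(\frac12,1,-1)$ | $(0,2x,x)$ | $\frac12$ |
| ${}_1\psi_1$ sum | $(1,1,-1,-1)$ | $(0,x+y,x,y)$ | $1$ |
| Macdonald | $(\frac\rho2,1,\dots,1)$ | $(0,(\alpha(x))_\alpha)$ | $\frac\rho2$ |

Our main result is the following.

**Theorem 1.** *Every specialization of a pattern is holomorphic. Conversely, for every $k$ there is a finite set $\mathcal P_k$ of patterns such that each holomorphic modular product of weight $k$ is a product of at most $2k$ specializations of patterns in $\mathcal P_k$.*

The proof rests on an estimate which does not involve the level. Write a periodic function as $a(n)=\sum_{x\in\mathbb Q/\mathbb Z}\hat a(x)e(nx)$, and put $\|a\|=\sum_x|\hat a(x)|$.

**Supplement to Theorem 1.** *There is an absolute constant $C$ such that, if $P_a$ is holomorphic of weight $k$, then*

$$\|a\|\leq C\,k\log^2(k+2).$$

*Moreover, $a$ is a sum, with signs, of at most $\exp(Ck^5)$ indicator functions of residue classes.*

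For a modular function $f\neq0$ without poles in $\mathbb H$, set

$$\tilde c(f)=-24\min_x\operatorname{ord}_x(f),$$

where $x$ runs through the cusps. For $f\in E$ and an integer $n$, the product $\eta^nf$ is holomorphic if and only if $\tilde c(f)\leq n$. This links Theorem 1 to conformal characters and to the Nahm sums of rank $r$,

$$f_{A,b,c}=\sum_{n\in\mathbb Z_{\geq0}^r}\frac{q^{nAn^t+bn^t+c}}{(q)_{n_1}\cdots(q)_{n_r}},\qquad (q)_m=(1-q)\cdots(1-q^m),$$

with rational $A,b,c$ and symmetric positive definite $A$.

**Corollary to Theorem 1.** *Up to a constant factor, each of the following is a product of at most $r$ specializations of patterns in $\mathcal P_{r/2}$:*

1. *$\eta^r\chi$, where $\chi$ is a modular unit which is the character of an irreducible module of a rational, $C_2$-cofinite vertex operator algebra of effective central charge at most $r$;*
2. *$(\eta^rf_{A,b,c})(Dz)$, where $f_{A,b,c}$ has rank $r$ and is a modular unit, and $D$ is a common denominator of the entries of $A$ and $b$.*

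We turn to modular sets. Let $E^+$ be the semi-group of elements of $E$ with non-negative Fourier coefficients. A **modular set** is a finite non-empty subset $S$ of $E^+$ whose linear span is invariant under $\Gamma$. Its effective central charge is $\tilde c(S)=\max_{f\in S}\tilde c(f)$. For a set of conformal characters this is the usual number $c-24h_{\min}$.

Among products with few factors, modular sets are rare [E-S1, Table 2]. Our second result shows that they are abundant from $\tilde c=4$ on.

**Theorem 2.** *Let $j\geq2$, and let $N\geq24$ be divisible by $12$. The modular functions $f$ on $\Gamma(N)$ without poles in $\mathbb H$ and with $\tilde c(f)\leq2j$ form, together with $0$, a space which is spanned by a modular set contained in $E_*$. In particular,*

$$S(N,j)=\{f\in E^+: f\text{ is invariant under }\Gamma(N),\ \tilde c(f)\leq 2j\}$$

*is a modular set. Every modular set $S$ with $\tilde c(S)\leq2j$ is contained in some $S(N,j)$.*

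Hence every element of $E^+$ belongs to a modular set. Combining the two theorems gives a description of the members.

**Corollary to Theorem 2.** *Let $j\geq2$. An element $f$ of $E^+$ belongs to a modular set $S$ with $\tilde c(S)\leq2j$ if and only if $\eta^{2j}f$ is a product of specializations of patterns in the finite set $\mathcal P_j$.*

By the Riemann-Roch theorem, every rational number greater than 4 equals $\tilde c(f)$ for some modular function $f$. For units the situation is entirely different.

**Theorem 3.** *The set $\{\tilde c(f):f\in E\}$ is well-ordered, and its accumulation points are rational. In particular, for every real $c_0$ there is an $\varepsilon>0$ such that no modular set has its effective central charge in $(c_0,c_0+\varepsilon)$.*

Gannon and Rayhaun [G-R, Section 5] record the expectation that the central charges of rational vertex operator algebras leave a gap to the right of 1. For algebras whose characters are modular units, Theorem 3 gives a gap in the effective central charges to the right of every real number.

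The sets $\mathcal P_k$ are obtained by a compactness argument, and we do not compute them. Nor do we decide which specializations lead to elements of $E^+$, or which subsets of $S(N,j)$ are modular.

The main external ingredient is Sanders' quantitative form [S] of Cohen's idempotent theorem [C], which improves on [Gr-S]. Separating factors whose moduli are far apart is the idea of Mersmann's proof. The compactness argument for subgroups of tori is close to Lawrence's theorem [L], which Borisov [Bo] applied to quotient singularities and factorial ratios. The use of influences in Section 4 is borrowed from the analysis of Boolean functions.

The article is organized as follows. Section 3 reduces the supplement to an inequality for periodic functions with integer values, and Section 4 proves that inequality. Theorems 1 and 3 are deduced in Section 5. Theorem 2 is proved in Section 6, independently of the rest. The Appendix contains the estimate for Nahm sums needed in the corollary to Theorem 1.

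## 3 Orders at the cusps and the Fourier norm

In this section we translate holomorphy into a bound for a smoothed version of $\|a\|$. Every cusp is equivalent, under any congruence subgroup, to a rational number, so only these need to be considered.

**Lemma 3.1.** *Let $a$ have period $l$. Let $x=u/t$ in lowest terms, and put $t'=\gcd(t,l)$. Then*

$$\operatorname{ord}_x(P_a)=\frac{t'^2}{4l}\sum_{r\bmod l}a(r)\,\mathbb B_2\Big(\frac{ur}{t'}\Big)=\frac{t^2}{4\pi^2}\sum_{m\geq1}\frac{\hat a(mx)}{m^2}.$$

*Proof.* The order of $\langle r\rangle_l$ at $x$ is $\frac{t'^2}{2l}\mathbb B_2(ur/t')$. For $l\nmid r$ this is [E-S1, Lemma 4.2], and for $l\mid r$ it is the standard formula for $\eta(lz)^2$. This gives the first equality.

Since $a$ is even, $\hat a(y)=\frac1l\sum_ra(r)\cos(2\pi ry)$ if $ly\in\mathbb Z$, and $\hat a(y)=0$ otherwise. Hence only multiples $m$ of $t/t'$ contribute to the last sum. The second equality now follows from $\sum_m\cos(2\pi my)/m^2=\pi^2\mathbb B_2(y)$. $\square$

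Let $\mathcal A$ be the Banach space of all series $h(n)=\sum_{x\in\mathbb Q/\mathbb Z}\hat h(x)e(nx)$ with $\|h\|=\sum_x|\hat h(x)|<\infty$. The **mass** of $h$ on a subset of $\mathbb Q/\mathbb Z$ is the sum of $|\hat h(x)|$ over that subset. We shall often use two facts:

- The indicator function of a residue class modulo $l$ has $|\hat h(x)|=1/l$ if $lx=0$, and $\hat h(x)=0$ otherwise. Its norm is 1.
- One has $\sup|h|\leq\|h\|$. So a non-zero function with integer values has norm at least 1.

Define $V_m$ by $\widehat{V_mh}(x)=\hat h(mx)/m$. On exponents it corresponds to the substitution $z\mapsto mz$. The $V_m$ are commuting isometries of $\mathcal A$ which preserve $h(0)$. For a prime $p$ and a finite set $P$ of primes, put

$$Z_p=\Big(1-\frac1p\Big)\sum_{i\geq0}p^{-i}V_{p^i},\qquad Z_P=\prod_{p\in P}Z_p .$$

Then $Z_p$ has norm at most 1 and preserves $h(0)$. Its inverse is $(1-V_p/p)/(1-1/p)$, so that

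$$\|Z_ph\|\geq\frac{p-1}{p+1}\,\|h\|.\tag{1}$$

**Lemma 3.2.** *Let $P_a$ be holomorphic of weight $k$, and let $P$ be the set of primes dividing a period of $a$. Then $\|Z_Pa\|\leq6k$. In particular, $k\geq\frac12$ unless $a=0$.*

*Proof.* Let $T$ be the group of those $x\in\mathbb Q/\mathbb Z$ whose denominator is composed of primes in $P$. The Fourier transform $\phi$ of $Z_Pa$ is supported in $T$, and $\sum_x\phi(x)=a(0)=2k$. Below, $m$ runs through the positive integers without prime factors in $P$. Multiplication by such an $m$ permutes $T$.

For $x\in T$, Lemma 3.1 gives

$$\lambda(x):=\sum_m\frac{\phi(mx)}{m^2}=\prod_{p\in P}\Big(1-\frac1p\Big)\sum_{n\geq1}\frac{\hat a(nx)}{n^2}\geq0 .$$

Summing over $T$ yields $k\geq0$ and $\sum_x\lambda(x)\leq2k\zeta(2)$. By Möbius inversion, $\phi(x)=\sum_m\mu(m)\lambda(mx)/m^2$. Thus $\sum_x|\phi(x)|\leq2k\zeta(2)^2\leq6k$. The last assertion holds because $Z_P$ is invertible. $\square$

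Together with (1) this bounds $\|a\|$ by $6k\prod_{p\in P}\frac{p+1}{p-1}$, which depends on the level. For functions with real values such a dependence is unavoidable, as the multiples of $Z_P^{-1}1$ show. For integer values it disappears.

**Theorem 3.1.** *There are absolute constants $M_0$ and $c_1>0$ with the following property. If $a:\mathbb Z\to\mathbb Z$ is periodic and $M=\|a\|\geq M_0$, then, for every finite set $P$ of primes,*

$$\|Z_Pa\|\geq c_1M/\log^2M .$$

The proof takes up the next section. It uses the following result, which we state for cyclic groups.

**Theorem 3.2** (Sanders [S]). *A function $a:\mathbb Z\to\mathbb Z$ with period $l$ and $\|a\|\leq M$ is a sum, with signs, of at most $\exp(M^{4+o(1)})$ indicator functions of residue classes modulo divisors of $l$. Here $o(1)$ depends only on $M$ and tends to $0$ as $M\to\infty$.*

*Proof of Supplement to Theorem 1.* We may assume $a\neq0$, so that $k\geq\frac12$. By Lemma 3.2 and Theorem 3.1, the number $M=\|a\|$ satisfies $M<M_0$ or $c_1M/\log^2M\leq6k$. This gives the first assertion. The second then follows from Theorem 3.2. $\square$

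## 4 Periodic functions with integer values

In this section we prove Theorem 3.1. We shall split $a$ into few pieces with integer values, each of which has its Fourier transform concentrated near a single denominator. On such pieces almost all $Z_p$ act almost isometrically.

Throughout, $M$ exceeds a sufficiently large absolute constant, and

$$L=\exp(M^5),\qquad Q=L^{20}.$$

In the first two lemmas, $a:\mathbb Z\to\mathbb Z$ has period $l$ and $\|a\|\leq M$. By Theorem 3.2 we can write

$$a=\sum_i\pm1_{C_i}\tag{2}$$

with at most $L$ terms, where $C_i$ is a residue class modulo a divisor $l_i$ of $l$.

Let $w(t)$ be the mass of $a$ on the points of exact denominator $t$. Let $A_d$ denote averaging over residue classes modulo $d$. It deletes the Fourier coefficients at all $x$ with $dx\neq0$, so that $\|A_da\|=\sum_{t|d}w(t)$. Finally, put $t_d=t/\gcd(t,d)$, and define the influence of a prime $p$ by

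$$I_p(d)=\sum_{t:\ p|t_d,\ t_d<Q}w(t).$$

**Lemma 4.1.** *Suppose that $I_p(d)\leq\frac18$ for all primes $p$. Then there is a function $g$ with $\|A_da-g\|\leq L^{-6}$ which is a sum, with signs, of at most $L$ indicator functions of residue classes modulo divisors of $d$.*

*Proof.* We regard periodic functions as functions on $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, equipped with its Haar probability measure. Let $v_p$ be the $p$-adic valuation. For $n\in\widehat{\mathbb Z}$ let $\tilde n\in\widehat{\mathbb Z}$ be the element whose $p$-component is the least non-negative residue of $n$ modulo $p^{v_p(d)}$. For $y\in\widehat{\mathbb Z}$ define

$$G_y(n)=a(\tilde n+dy).$$

The function $G_y$ has integer values and period $d$, and its mean over $y$ is $A_da$.

Consider the condition $\tilde n+dy\in C_i$ at one prime $p$. If $v_p(l_i)\leq v_p(d)$, it involves only $n$. Otherwise it fixes $n$ modulo $p^{v_p(d)}$, hence fixes $\tilde n_p$, and then it fixes $y$ modulo $p^{v_p(l_i)-v_p(d)}$. Therefore

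$$G_y=\sum_i\pm1_{C_i''}(y)\,1_{C_i'},\tag{3}$$

where $C_i'$ is a class modulo $\gcd(l_i,d)$ and $C_i''$ is a class modulo $(l_i)_d$. In particular $\|G_y\|\leq L$.

We also have the Fourier expansion in $y$,

$$G_y(n)=\sum_x\hat a(x)e(x\tilde n)\,e(dxy).$$

If $x$ has denominator $t$, the frequency $dx$ has denominator $t_d$. Write $G_y=G_y^-+G_y^+$, where $G_y^-$ collects the frequencies of denominator less than $Q$.

By (3), $G_y^+=\sum_i\pm h_i(y)1_{C_i'}$, where $h_i$ is the part of $1_{C_i''}$ with frequencies of denominator at least $Q$. Either $h_i=0$, or the modulus of $C_i''$ is at least $Q$. In both cases $\int|h_i|^2\leq1/Q$. Hence the mean over $y$ of $\sup_n|G_y^+(n)|$ is at most $LQ^{-1/2}=L^{-9}$. Call $y$ *bad* if this supremum is at least $\frac14$. The bad $y$ have measure at most $4L^{-9}$.

Next, $\sum_pI_p(d)\leq M\log_2Q$, and each term is at most $\frac18$. So we can divide the primes into $B\leq8M\log_2Q+1$ blocks, each of total influence at most $\frac14$. If $y$ and $y'$ differ only at the primes of one block, then $|G_y^--G_{y'}^-|\leq\frac12$ everywhere. If in addition neither is bad, then $|G_y-G_{y'}|<1$ everywhere, and so $G_y=G_{y'}$.

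Now choose $y$ and $y'$ independently at random, and pass from $y$ to $y'$ by changing one block at a time. Each of the $B+1$ points on the way is uniformly distributed. Hence $G_y\neq G_{y'}$ has probability at most $4(B+1)L^{-9}\leq L^{-8}$.

Consequently there is a $y'$ such that $g=G_{y'}$ differs from $G_y$ only for a set of $y$ of measure at most $L^{-8}$. Averaging over $y$ gives $\|A_da-g\|\leq2L\cdot L^{-8}\leq L^{-6}$. By (3), $g$ has the required form. $\square$

**Lemma 4.2.** *If $a\neq0$, then there are a divisor $d$ of $l$ and a non-zero function $g:\mathbb Z\to\mathbb Z$ with period $d$ such that*

$$\|g\|+\|a-g\|\leq\|a\|+2L^{-6},\tag{4}$$

*and such that all primes $p|d$, with fewer than $M^{14}$ exceptions, satisfy*

$$\|A_{d/p}\,g\|\leq\min(M^{-5},L/p).\tag{5}$$

*Proof.* Put

$$\Psi(d)=\sum_tw(t)\max\big(0,\log(Q/t_d)\big),$$

so that $0\leq\Psi(d)\leq M\log Q$. Call a divisor $d$ of $l$ *heavy* if $\|A_da\|\geq L^{-2}$. For instance, $l$ is heavy. Among the heavy divisors choose one which minimizes $\log d-8\Psi(d)$.

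If $I_p(d)>0$, then $dp$ is a heavy divisor of $l$, and $\Psi(dp)\geq\Psi(d)+I_p(d)\log p$. Minimality gives $I_p(d)\leq\frac18$. So Lemma 4.1 applies and yields a function $g$. It is non-zero because $d$ is heavy. Inequality (4) follows from $\|a\|=\|A_da\|+\|a-A_da\|$.

Minimality also gives $\log(d/d')\leq8M\log Q=160M^6$ for every heavy $d'$. Hence:

$$\text{if } d' \text{ is heavy and divides } d, \text{ then } d/d' \text{ has at most } M^7 \text{ prime factors.}\tag{6}$$

Suppose that there is a set $U$ of $K=\lceil M^{14}\rceil$ primes $p|d$ with $\|A_{d/p}\,g\|>M^{-5}$. Then $\|A_{d/p}\,a\|\geq\frac12M^{-5}$ for $p\in U$. For $t|d$ let $\nu(t)$ be the number of primes in $U$ which divide $d/t$. Summing over $p\in U$ we find

$$\sum_{t|d}w(t)\nu(t)\geq\tfrac12KM^{-5}.$$

The $t$ with $\nu(t)<2M^7$ contribute at most $2M^8\leq\frac14KM^{-5}$. Since $\nu(t)\leq K$, it follows that

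$$W:=\sum_{t|d,\ \nu(t)\geq2M^7}w(t)\geq\tfrac14M^{-5}.$$

We now bound $W$ from above. Put $d_i=\gcd(d,l_i)$. The $t$ which divide a non-heavy $d_i$ contribute at most $L\cdot L^{-2}$. For any other $t|d$, formula (2) gives

$$w(t)\leq\sum_{i:\ d_i\text{ heavy},\ t|d_i}\frac{\varphi(t)}{d_i}.$$

Fix a heavy $d_i$. If $t|d_i$ and $\nu(t)\geq2M^7$, then by (6) at least $M^7$ primes of $U$ divide $d_i/t$. The numbers $\varphi(t)/d_i$ form a probability distribution on the divisors $t$ of $d_i$. Under it the events $p\mid d_i/t$, for $p|d_i$, are independent and have probability $1/p$. If $X$ is the number of these events with $p\in U$ which occur, then the mean of $2^X$ is at most $\prod_{p\in U}(1+1/p)\leq K+1$. So $X\geq M^7$ has probability at most $(K+1)2^{-M^7}$. Altogether

$$W\leq L^{-1}+L(K+1)2^{-M^7}<\tfrac14M^{-5},$$

a contradiction.

Thus $\|A_{d/p}\,g\|\leq M^{-5}$ with fewer than $M^{14}$ exceptions. It remains to prove (5) for a non-exceptional $p$ with $L/p<M^{-5}$. In the representation of $g$ from Lemma 4.1, let $g'$ be the sum of the terms whose modulus divides $d/p$. The operator $A_{d/p}$ fixes these terms and maps each of the others to a function of norm $1/p$. Hence $\|A_{d/p}\,g-g'\|\leq L/p$. Then $\|g'\|<1$, so $g'=0$, and (5) follows. $\square$

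The **$p$-level** of $x\in\mathbb Q/\mathbb Z$ is the exponent of $p$ in its denominator.

**Lemma 4.3.** *Let $\Sigma$ be a finite set of primes and $h\in\mathcal A$. Suppose that, for each $p\in\Sigma$, the function $h$ has no mass at $p$-levels above $j_p$. Let $\varepsilon_p(h)$ be the sum of $\|h\|/p$ and the mass of $h$ at $p$-levels below $j_p$. Then*

$$\|Z_\Sigma h\|\geq\|h\|-\sum_{p\in\Sigma}\frac{2\varepsilon_p(h)}p .$$

*Moreover, for $p\in\Sigma$ the mass of $Z_\Sigma h$ at $p$-levels other than $j_p$ is at most $\varepsilon_p(h)$.*

*Proof.* For $p'\neq p$ the operator $Z_{p'}$ preserves $p$-levels and does not increase the mass at any of them. It therefore suffices to treat $\Sigma=\{p\}$. We use

$$Z_ph=\Big(1-\frac1p\Big)h+\frac1pZ_pV_ph ,$$

from which the second assertion is immediate.

The operator $V_p$ moves all mass at a $p$-level $j\geq1$ to level $j+1$. Of the mass at level 0 it keeps the fraction $1/p$ there and moves the rest to level 1. Hence $V_ph=h'+h''$, where $h'$ lives at level $j_p+1$, where $\|h''\|\leq\varepsilon_p(h)$, and where $\|h'\|+\|h''\|=\|h\|$. The functions $h$ and $V_{p^i}h'$ $(i\geq0)$ live at disjoint sets of levels. Therefore

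$$\|Z_ph\|\geq\Big(1-\frac1p\Big)\|h\|+\frac1p\|h'\|-\frac1p\|h''\|=\|h\|-\frac2p\|h''\| .\qquad\square$$

*Proof of Theorem 3.1.* Apply Lemma 4.2 to $a$, then to $a-g$, and so on. By (4) each step lowers the norm by at least $\frac12$. We obtain

$$a=g_1+\dots+g_m,\qquad m\leq2M,\qquad\sum_\kappa\|g_\kappa\|\leq2M,$$

where $g_\kappa$ has period $d_\kappa$ and satisfies (5) with fewer than $M^{14}$ exceptions. Let $\mathcal E$ consist of all these exceptional primes and all primes up to $M^5$. Then $|\mathcal E|\leq M^{16}$. Put $\Sigma=P\setminus\mathcal E$.

Add up those $g_\kappa$ for which the vectors $(v_p(d_\kappa))_{p\in\Sigma}$ coincide. This writes $a$ as a sum of at most $2M$ functions $h$ with pairwise different vectors $(j_p(h))_{p\in\Sigma}$. Each $h$ satisfies the hypothesis of Lemma 4.3. By (5), and since $p>M^5$ for $p\in\Sigma$,

$$\varepsilon_p:=\sum_h\varepsilon_p(h)\leq4M\min(M^{-5},L/p).$$

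Treating $p\leq L^2$ and $p>L^2$ separately, we find $\sum_{p\in\Sigma}\varepsilon_p/p=O(M^{-4}\log M)$. Hence

$$\sum_h\|Z_\Sigma h\|\geq\sum_h\|h\|-\tfrac12\geq M-\tfrac12 .$$

Choose a set $\Sigma_0\subset\Sigma$ of at most $4M^2$ primes on which the vectors $(j_p(h))$ are still pairwise different. Let $D_h$ be the set of $x$ whose $p$-level is $j_p(h)$ for all $p\in\Sigma_0$. These sets are disjoint. By Lemma 4.3 the mass of $Z_\Sigma h$ outside $D_h$ is at most $\sum_{p\in\Sigma_0}\varepsilon_p(h)$. Thus

$$\|Z_\Sigma a\|\geq\sum_h\|Z_\Sigma h\|-2\sum_{p\in\Sigma_0}\varepsilon_p\geq M-\tfrac12-32M^{-2}\geq M-1 .$$

Finally, (1) gives $\|Z_Pa\|\geq(M-1)\prod_{p\in\mathcal E}\frac{p-1}{p+1}$. The product is smallest when $\mathcal E$ consists of the first $|\mathcal E|$ primes. By Mertens' theorem it is therefore at least a constant times $1/\log^2M$. $\square$

## 5 Patterns

In this section we prove Theorems 1 and 3. Both follow from one lemma on sequences of products.

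**Lemma 5.1.** *Every sequence of holomorphic modular products of weight $k$ has a subsequence whose members factor as $F_1\cdots F_n$. Here $n$ is fixed, and $F_\kappa$ is a specialization of a pattern which depends only on $\kappa$.*

*Proof.* We suppress the index of the sequence and pass to subsequences freely. Write the members as $P_a$. By the supplement, we may assume that $a=\sum_i\pm1_{C_i}$ with a fixed number of terms, where $C_i$ is a class modulo $l_i$. We may also assume that each ratio $l_i/l_{i'}$ is either constant or has height $l_il_{i'}/\gcd(l_i,l_{i'})^2$ tending to infinity.

Collect the terms whose moduli have constant ratios. In each group let $m_\kappa$ be the least common multiple of the moduli. It is a constant multiple of each of them. We obtain $a=a_1+\dots+a_n$, where $a_\kappa$ has integer values and period $m_\kappa$, and

$$\sum_{r\bmod m_\kappa}|a_\kappa(r)|\leq K,\qquad\frac{m_\kappa m_{\kappa'}}{\gcd(m_\kappa,m_{\kappa'})^2}\to\infty\quad(\kappa\neq\kappa'),\tag{7}$$

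with a constant $K$.

We show first that the $a_\kappa$ are eventually even. The functions $b_\kappa(r)=a_\kappa(r)-a_\kappa(-r)$ add up to 0. If they do not all vanish, choose a non-zero $b_\kappa$ with maximal $m_\kappa$. Each $x$ in the support of $\hat b_\kappa$ is then annihilated by $\gcd(m_\kappa,m_{\kappa'})$ for some $\kappa'\neq\kappa$ with $m_{\kappa'}\leq m_\kappa$. Since $|\hat b_\kappa|\leq2K/m_\kappa$, we get

$$1\leq\|b_\kappa\|\leq2K\sum_{\kappa'\neq\kappa,\ m_{\kappa'}\leq m_\kappa}\frac{\gcd(m_\kappa,m_{\kappa'})}{m_\kappa}.$$

By (7) the right hand side tends to 0. So this can happen only finitely often.

Put $F_\kappa=P_{a_\kappa}$. Fix $\kappa$ and write $m=m_\kappa$. We may assume that

$$F_\kappa=\prod_{j=1}^s\langle r_j\rangle_m^{\gamma_j},$$

with $s$ and $\gamma\in(\frac12\mathbb Z)^s$ fixed, and with $\gamma_j\in\mathbb Z$ unless $m\mid2r_j$. Let $y=(r_j/m)_j\in(\mathbb R/\mathbb Z)^s$.

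Closed subgroups of a torus satisfy the descending chain condition. So there is a minimal closed subgroup $H$ which contains $y$ for infinitely many members of the sequence, and we keep only those members. By minimality, $H$ satisfies the first condition in the definition of a pattern. Also by minimality, a character which is nontrivial on $H$ is trivial on $y$ only finitely often. By Weyl's criterion the points $by$, with $b$ running modulo $m$, become equidistributed in $H$.

It remains to prove that $\beta_\gamma\geq0$ on $H$. Consider the cusp $x=b/m$, and let $t$ be its denominator. For $\kappa'\neq\kappa$ and $m'=m_{\kappa'}$, Lemma 3.1 gives

$$\operatorname{ord}_x(F_\kappa)=\frac{t^2}{2m}\beta_\gamma(by),\qquad|\operatorname{ord}_x(F_{\kappa'})|\leq K\,\frac{\gcd(t,m')^2}{m'}.$$

Write $m/m'=v/v'$ in lowest terms. The number $t/\gcd(t,m')$ is the denominator of $m'x=bv'/v$, so it equals $v/\gcd(b,v)$. Since $P_a$ is holomorphic at $x$, we deduce

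$$\beta_\gamma(by)\geq-2K\sum_{\kappa'\neq\kappa}\rho_{\kappa'}(b)^2,\qquad\rho_{\kappa'}(b)=\frac{\gcd(b,v)}{\sqrt{vv'}} .$$

The mean of $\gcd(b,v)$ over $b$ modulo $m$ is at most the number of divisors of $v$, which is $O(v^{1/4})$. By (7) we have $vv'\to\infty$, so the mean of $\rho_{\kappa'}$ tends to 0.

Hence, for each $\varepsilon>0$, the proportion of $b$ with $\beta_\gamma(by)<-\varepsilon$ tends to 0. Since $\beta_\gamma$ is continuous, equidistribution shows that $\beta_\gamma\geq0$ on $H$. Thus $(\gamma,H)$ is a pattern, and $F_\kappa$ is one of its specializations. $\square$

*Proof of Theorem 1.* Let $F$ be the specialization of $(\gamma,H)$ of modulus $l$ at the point $y\in H$. By Lemma 3.1, with the notation used there,

$$\operatorname{ord}_x(F)=\frac{t'^2}{2l}\,\beta_\gamma\Big(\frac{ul}{t'}\,y\Big).\tag{8}$$

The argument of $\beta_\gamma$ is an integral multiple of $y$ and so lies in $H$. Hence $F$ is holomorphic.

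There are only countably many patterns, and we enumerate them. Suppose that, for every $\nu$, some holomorphic modular product of weight $k$ is not a product of specializations of the first $\nu$ patterns. These products form a sequence which contradicts Lemma 5.1. So a finite set $\mathcal P_k$ suffices. By Lemma 3.2 each factor different from 1 has weight at least $\frac12$, so there are at most $2k$ such factors. $\square$

*Proof of Theorem 3.* The numbers $\tilde c(f)$ are non-negative. Take a sequence of $f\in E$ with $\tilde c(f)$ bounded by an integer $n$, and apply Lemma 5.1 to the holomorphic products $\eta^nf$. We may assume that the modulus $m_\kappa$ of each factor $F_\kappa$ is either constant or tends to infinity.

A pattern has only finitely many specializations of a given modulus. So we may assume that the product $F_0$ of the factors of constant modulus is fixed. Let $x_0\in\mathbb Q$ be a cusp at which the order of $F_0$ is minimal, and put

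$$c_*=n-24\operatorname{ord}_{x_0}(F_0)\in\mathbb Q .$$

The remaining factors are holomorphic, so $\tilde c(f)\leq c_*$. By (8) their orders at the fixed cusp $x_0$ are $O(1/m_\kappa)$, so $\tilde c(f)\to c_*$.

Thus every bounded sequence of values has a subsequence which converges to a rational number and never exceeds it. In particular, there is no infinite strictly decreasing sequence of values. $\square$

## 6 Modular sets from Eisenstein series

In this section we prove Theorem 2. Let $N\geq24$ be divisible by 12, and write $[r]$ for $[r]_N$. The space $\mathrm{Eis}(N)$ of Eisenstein series of weight 1 on $\Gamma(N)$ is invariant under $\Gamma$. Applying a finite Fourier transform to Hecke's expansions [H], one sees that it is spanned by

$$G_{u,v}=\delta_{u,v}+\sum_{\substack{m,n>0\\(m,n)\equiv(u,v)}}q^{mn/N}-\sum_{\substack{m,n>0\\(m,n)\equiv(-u,-v)}}q^{mn/N},$$

where $u$, $v$ and the congruences are taken modulo $N$. Here $\delta_{u,0}=\delta_{0,u}=\frac12-\frac uN$ for $0<u<N$, and $\delta_{u,v}=0$ otherwise. One has $G_{u,v}=G_{v,u}=-G_{-u,-v}$. In particular $G_{u,-u}=0$. We abbreviate $G_u=G_{u,0}$.

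We need two classical product formulas, each valid when none of the arguments in square brackets is divisible by $N$:

$$G_{u,v}=\pm\,\eta(Nz)^2\,\frac{[u][v]}{[u+v]},\tag{9}$$

$$G_u+G_v+G_w-G_{u+v+w}=\pm\,\eta(Nz)^2\,\frac{[u][v][w][u+v+w]}{[u+v][u+w][v+w]}.\tag{10}$$

The first is Kronecker's formula [W, Chapter VIII], a case of the ${}_1\psi_1$ sum. The second is the identity of [A-L-L], a case of Bailey's ${}_6\psi_6$ sum. In both, the base is $q^N$ and the variables are $q^u,q^v,q^w$. The leading powers of $q$ agree because both sides are modular.

**Lemma 6.1.** *The space $\eta^{-2}\mathrm{Eis}(N)$ is spanned by a finite subset $S_N$ of $E_*$.*

*Proof.* We have

$$\eta(Nz)^2/\eta(z)^2=[1][2]\cdots[N-1],\qquad [r]=[N-r].$$

Hence the right hand side of (9), divided by $\eta^2$, lies in $\pm E_*$.

Call a triple $(u,v,w)$ *admissible* if (10) applies to it, and if neither $u+v$ nor $u+w$ is congruent to $N/2$ or to $\pm(v+w)$. Then the three factors in the denominator of (10) cancel against three different factors of $[1]\cdots[N-1]$. So (10), divided by $\eta^2$, also lies in $\pm E_*$. Let $S_N$ consist of all elements of $E_*$ obtained in these two ways.

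It remains to show that the left hand sides of (10), for admissible triples, span the same space as the $G_u$. Let $\psi$ be a linear form which vanishes on them, and put $\psi_u=\psi(G_u)$.

Take $u\neq u'$ between 1 and $N-2$. We look for $v,w$ with $v+w\equiv u'-u$ such that $(u,v,w)$ and $(u+1,v,w)$ are both admissible. The conditions $v,w\not\equiv0$ exclude two values of $v$. Each of $u+v$, $u+w$, $u+1+v$, $u+1+w$ must avoid $0$, $N/2$ and $\pm(u'-u)$, which excludes at most 16 more. Since $N\geq24$, a choice exists.

Subtracting the two relations gives $\psi_{u+1}-\psi_u=\psi_{u'+1}-\psi_{u'}$. As $\psi_{N-u}=-\psi_u$, it follows that $\psi_u=\lambda(u-N/2)$ for $0<u<N$, with a constant $\lambda$. The admissible triple $(1,2,3)$ now gives $\lambda N=0$. So $\psi$ vanishes on all $G_u$. $\square$

*Proof of Theorem 2.* The function $\eta^2$ is a modular form of weight 1 on $\Gamma(12)$, and it transforms under $\Gamma$ by a character. The space in the theorem is therefore $\eta^{-2j}M_j(\Gamma(N))$, where $M_j$ denotes the holomorphic modular forms of weight $j$. It is invariant under $\Gamma$.

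Khuri-Makdisi [K] proved that, for $N\geq3$ and $j\geq2$, the space $M_j(\Gamma(N))$ is spanned by products of $j$ elements of $\mathrm{Eis}(N)$. By Lemma 6.1 our space is thus spanned by the $j$-fold products of elements of $S_N$. These form a modular set in $E_*$.

The set $S(N,j)$ contains these products and lies in the same space. It is finite, because a unit with leading coefficient 1 is determined by its divisor, and the poles are bounded. So it is a modular set. The last assertion holds because finitely many modular units are invariant under a common $\Gamma(N)$. $\square$

*Proof of Corollary to Theorem 2.* By Theorem 2, $f$ lies in such a set if and only if $\tilde c(f)\leq2j$. This means that the product $\eta^{2j}f$, of weight $j$, is holomorphic. Now apply Theorem 1. $\square$

## 7 Appendix: The poles of Nahm sums

We include the following elementary bound for completeness.

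**Lemma 7.1.** *If a Nahm sum $f=f_{A,b,c}$ of rank $r$ is a modular function, then $\tilde c(f)\leq r$.*

*Proof.* Let $z=u/t+i\varepsilon/2\pi$ with $u/t$ in lowest terms and $0<\varepsilon\leq1$. Then $q=\zeta e^{-\varepsilon}$, where $\zeta$ is a primitive $t$-th root of unity. All implied constants may depend on $t$ and $f$.

Divide the factors of $(q)_n$ into blocks of length $t$. With $y=e^{-\varepsilon tj}$, the $j$-th complete block is

$$\prod_{s=0}^{t-1}\big(1-\zeta^{-s}ye^{\varepsilon s}\big).$$

The factors with $s\neq0$ stay away from 0. Replacing $e^{\varepsilon s}$ by 1 therefore changes the logarithm of the absolute value by $O(\varepsilon y)$, and it turns the block into $1-y^t$. The sum of these errors over $j$ is $O(1)$, and an incomplete last block is bounded away from 0. Hence, uniformly in $n$,

$$-\log|(q)_n|\leq-\sum_{j\geq1}\log\big(1-e^{-\varepsilon t^2j}\big)+O(1)\leq\frac{\pi^2}{6t^2\varepsilon}+O(1).$$

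The absolute values of the numerators in $f$ add up to $O(\varepsilon^{-r/2})$. Thus

$$\log|f(z)|\leq\frac{r\pi^2}{6t^2\varepsilon}+\frac r2\log\frac1\varepsilon+O(1).$$

On the other hand, $\log|f(z)|=-4\pi^2\operatorname{ord}_{u/t}(f)/(t^2\varepsilon)+O(1)$ as $\varepsilon\to0$. It follows that $\operatorname{ord}_{u/t}(f)\geq-r/24$. $\square$

*Proof of Corollary to Theorem 1.* In the first case the characters span a $\Gamma$-invariant space by Zhu's theorem [Z], and each has order at least $-r/24$ at $\infty$. So $\chi$ has order at least $-r/24$ at every cusp. In the second case the same bound holds by Lemma 7.1.

In both cases the function in question is thus a holomorphic modular form of weight $r/2$ without zeros in $\mathbb H$, with an expansion in $q^s\mathbb Z[\![q]\!]$. By [E-S1, Theorem 1] it is a constant multiple of a modular product, and Theorem 1 applies. $\square$
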